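\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\sdp}{\mathrm{sdp}}
\newcommand{\CUT}{\mathrm{CUT}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Hierarchical Clustering: a $1-\kappa\sqrt{\eps}$ Revenue Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the revenue problem of Moseley and Wang (NIPS 2017) we are given nonnegative weights $w_{ij}$, of total weight $W$, on the pairs of $[n]$. We seek a tree $T$ with leaf set $[n]$ maximizing $\sum_{i<j}w_{ij}(n-|T_{ij}|)$, where $T_{ij}$ is the smallest subtree containing $i$ and $j$. Alon, Azar and Vainstein (COLT 2020) gave a $0.585$ approximation. Their algorithm earns at most about $\frac23 nW$, however good the optimal tree is.

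We give a guarantee that improves with the instance, and we show that it is nearly the best possible when the optimum is high. Suppose that the optimal revenue is $(1-\eps)nW$. First, one semidefinite program yields revenue $(1-2\sqrt\eps)nW$, and beats the ratio $0.585$ on all large instances with $\eps\le0.15$. Second, as $\eps\to0$, a finer rounding yields $(1-(\kappa+o(1))\sqrt\eps)nW$, where $\kappa<1.086$ is the value of a Gaussian isoperimetric problem. This matches the integrality gap of the program, including the constant. Third, under the Small Set Expansion hypothesis it is NP-hard to replace $\kappa$ by any constant below $\sqrt{2/3}\,\kappa$, and it is NP-hard to obtain a $0.89$ approximation in the worst case.
\end{abstract}

\section{Introduction}

A Hierarchical Clustering (HC) tree describes a data set at all resolutions at once. Its leaves are the data points, and each internal node stands for the cluster of points below it. Dasgupta \cite{Das} turned the choice of such a tree into an optimization problem, and Moseley and Wang \cite{MW} introduced the complementary maximization problem that we study here.

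The input is a set $V=[n]$ with a similarity weight $w_{ij}\ge0$ on every pair. For a tree $T$, let $|T_{ij}|$ count the leaves below the least common ancestor of $i$ and $j$. The goal is to maximize the revenue
\[
R(T)=\sum_{i<j}w_{ij}\,(n-|T_{ij}|).
\]
We write $OPT$ for the maximum and $W$ for the total weight, so that $OPT<nW$.

Random splitting and average linkage both have ratio $1/3$ \cite{MW}. The ratio was raised to $0.3364$ by Charikar, Chatziafratis and Niazadeh \cite{CCN}, to $0.4246$ by Ahmadian et al.\ \cite{ACE}, and to $0.585$ by Alon, Azar and Vainstein \cite{AAV}. The last is the best published ratio that we know of; see also the recent account in \cite{SD}. Its algorithm computes an approximate \textsc{Max-Uncut Bisection} \cite{ABG} and then splits each half at random. A pair therefore earns at most about $2n/3$ in expectation, even when the data has a nearly perfect hierarchy. We ask how much of such a hierarchy can be recovered.

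\medskip
\noindent\textbf{Our contributions.} Suppose that $OPT\ge(1-\eps)nW$. Our bounds involve a constant $\kappa\in(0.735,1.086)$, which measures the cheapest hierarchical clustering of Gaussian space (Definition~\ref{def:kappa}).
\begin{itemize}
\item Random cuts applied to one semidefinite program give expected revenue at least $(1-2\sqrt\eps)nW$ (Theorem~\ref{thm:simple}). For large $n$ the ratio of this algorithm exceeds $0.585$ when $\eps\le0.15$, and exceeds $2/3$ when $\eps\le0.07$.
\item A finer rounding gives $(1-(\kappa+o(1))\sqrt\eps)nW$ as $\eps\to0$. No rounding of the program has a better constant (Theorem~\ref{thm:main}).
\item Under the Small Set Expansion hypothesis (SSEH) \cite{RS}, it is NP-hard to improve this constant by a factor larger than $\sqrt{3/2}<1.225$. The same reduction shows that a $0.89$ approximation for the revenue problem is NP-hard under SSEH (Theorem~\ref{thm:hard}).
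\end{itemize}

\begin{remark}
Running our algorithms alongside that of \cite{AAV}, and keeping the best tree, replaces the guarantee $0.585\,OPT$ by
\[
\max\big\{\,0.585\,OPT,\ \ (1-2\sqrt\eps)\,nW,\ \ (1-(\kappa+o(1))\sqrt\eps)\,nW\,\big\}.
\]
We do not raise the worst-case constant $0.585$. We also leave open the factor $\sqrt{3/2}$ between the algorithm and the hardness result, and the numerical value of $\kappa$.
\end{remark}

\noindent\textbf{Techniques.} We split each vector of the relaxation into its projection on a few principal directions and a residual. An averaged triangle inequality shows that the projections can be clustered at a cost that is negligible compared with $\sqrt\eps$. Inside each large cluster the residuals are nearly orthogonal on average. A random projection therefore spreads them like Gaussian samples, and we can apply any hierarchy of Gaussian space to them. Short residuals are expensive to cut, but they occur only in small clusters, where cuts are cheap. The trade-off is exact, and the worst case is a single cluster.

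\medskip
\noindent\textbf{Related work.} Dasgupta's cost $nW-R(T)$ has an $O(\sqrt{\log n})$ approximation \cite{CC,CKMM}, and no constant approximation under SSEH \cite{CC,RP}. Our bounds can be read as bounds on this cost whose quality does not depend on $n$. Near-optimal revenue is attainable on dense instances \cite{VCC}. The APX-hardness proof of Ahmadian et al.\ \cite{ACE} already shows, under SSEH, that a loss of $c\sqrt\eps\,nW$ is unavoidable for an unspecified $c>0$. Our algorithms match that order, and our reduction brings $c$ close to $\kappa$.

Square-root losses are familiar from \textsc{Max-Cut} \cite{GW} and from bisection problems, where Raghavendra and Tan \cite{RT} control sizes through low average correlation. We use the same principle, but need no Lasserre hierarchy. Spreading constraints for HC appear in \cite{RP,CC,CCN}. Treating a top eigenspace separately is in the spirit of \cite{ABS}, and triangle inequalities were used on the low-rank part of a solution in \cite{DV}. The rotation argument in Lemma~\ref{lem:gauss} is that of Kindler and O'Donnell \cite{KO}. Our gap instance follows Feige and Schechtman \cite{FS}. Our reduction adapts those of Raghavendra and Steurer \cite{RS} and of Raghavendra, Steurer and Tulsiani \cite{RST}, which analyze single sets, to whole trees.

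\section{Notation and Preliminaries}

Assume that $n\ge3$ and $W>0$. Let $\E_w$ denote the average over pairs, weighted by $w_{ij}/W$. We allow trees that are not binary, since making a tree binary never lowers its revenue.

\begin{definition}
The cost of $T$ is $c(T)=\E_w|T_{ij}|/n$, so that $R(T)=(1-c(T))\,nW$. The minimum cost is denoted by $\opt$.
\end{definition}

\begin{definition}
For unit vectors $v_1,\dots,v_n\in\R^n$ put $K_{ij}=\ip{v_i}{v_j}$ and $d_{ij}=1-K_{ij}=\frac12\|v_i-v_j\|^2$. We denote by $\sdp$ the minimum of $\E_w d_{ij}$ subject to
\begin{align}
\sum_{k\in S}d_{ik}&\ge\frac{|S|(|S|+3)}{2n} &&\text{for all $i$ and all $S\subseteq V\setminus\{i\}$},\label{c1}\\
\sum_{i,k\in V}\max\{K_{ik},0\}&\le\frac{n^2+2}{3},\label{c2}\\
\frac1n\sum_{k\in V}|K_{ik}-K_{jk}|&\le d_{ij} &&\text{for all $i,j$}.\label{c3}
\end{align}
\end{definition}

The constraints are convex in $K$, and \eqref{c1} can be separated by sorting. Hence the program can be solved in polynomial time, up to an exponentially small error that we ignore. Note that \eqref{c1} gives $d_{ij}\ge2/n$ for $i\ne j$.

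\begin{lemma}\label{lem:relax}
$\sdp\le\opt$.
\end{lemma}

\begin{proof}
Let $T$ be an optimal binary tree. Put $K_{ii}=1$, and $K_{ij}=1-|T_{ij}|/n$ for $i\neq j$. Then $K$ is the average, over $s=0,\dots,n-1$, of the matrices of the equivalence relations ``$i=j$ or $|T_{ij}|\le s$''. So $K$ is positive semidefinite.

If $S$ is sorted by $|T_{ik}|$, its $m$-th element has $|T_{ik}|\ge m+1$, which gives \eqref{c1}. Constraint \eqref{c2} holds with equality by Dasgupta's identity $\sum_{i<j}|T_{ij}|=(n^3-n)/3$ \cite{Das}. Finally, $d$ is a metric, which gives \eqref{c3}.
\end{proof}

Let $\mu$ be the standard Gaussian measure on $\R^D$. For independent $X,X'\sim\mu$ write $X_\theta=X\cos\theta+X'\sin\theta$. Thus $X$ and $X_\theta$ are standard Gaussians with correlation $\cos\theta$.

\begin{definition}\label{def:kappa}
A Gaussian tree $\cG$ is a partition of some $\R^D$ into finitely many measurable cells, together with a rooted tree whose leaves are the cells. A cluster is the union of the cells below a node. Let $\tau(x,y)$ be the measure of the smallest cluster containing $x$ and $y$. We set
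\[
f_\cG(\theta)=\E\,\tau(X,X_\theta),\qquad g(\theta)=\inf_\cG f_\cG(\theta),\qquad g^*=\lim_{\theta\to0}\frac{g(\theta)}{\theta},\qquad \kappa=\sqrt3\,g^*.
\]
\end{definition}

The next lemma shows that the limit exists and that $0.735<\kappa<1.086$.

\begin{lemma}\label{lem:gauss}
Let $\theta\in[0,\pi]$.
\begin{enumerate}
\item[(a)] Every $f_\cG$ is subadditive, and $f_\cG(\theta)\le(\theta/\theta_0+1)f_\cG(\theta_0)$ for $0<\theta_0\le\pi/2$.
\item[(b)] For each $m$ there is an explicit Gaussian tree with $3^m$ cells, each of measure at most $0.4^m$, in which pairs lying in different cells contribute at most $\frac{65}{33\pi}\theta$ to $f_\cG(\theta)$.
\item[(c)] $g(\frac{\pi}{2r})\ge\frac{2}{3r}$ for every integer $r\ge1$.
\item[(d)] The limit $g^*$ exists, $g(\theta)\le g^*\theta$, and $\frac{4}{3\pi}\le g^*\le\frac{65}{33\pi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\tau$ satisfies the triangle inequality, and $(X_\theta,X_{\theta+\theta'})$ is distributed as $(X,X_{\theta'})$. This gives subadditivity. Next, $1-\tau(x,y)$ is a nonnegative combination of the functions $\one_C(x)\one_C(y)$, over clusters $C$. By the Hermite expansion, $\Pr[X,X_\theta\in C]$ is a power series in $\cos\theta$ with nonnegative coefficients. So $f_\cG$ is nondecreasing on $[0,\pi/2]$. Now write $\theta$ as a multiple of $\theta_0$ plus a remainder.

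(b) Divide a plane by three rays into sectors of measures $0.4$, $0.3$ and $0.3$. Split off the large sector first, and then separate the two small ones. Recurse in each sector with a fresh plane, to depth $m$. Let $s_m$ be the contribution in question.

The path $(X_\phi)_{0\le\phi\le\theta}$ meets a given line through the origin with probability $\theta/\pi$. By symmetry it meets a given ray with probability $\theta/(2\pi)$. If its ends lie in different sectors and it avoids the boundary of the large sector, then it meets the third ray and $\tau=0.6$. So the first plane contributes at most $(1+1+0.6)\theta/(2\pi)$. Both ends lie in a given sector of measure $z$ with probability at most $z$, and then all later measures are scaled by $z$. Hence $s_m\le1.3\,\theta/\pi+0.34\,s_{m-1}$. As $s_0=0$, the claim follows.

(c) Among three points, at most one lies outside the smallest cluster containing the other two. Applied to three independent Gaussians, this gives $f_\cG(\pi/2)\ge2/3$. Now use subadditivity.

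(d) Let $g^*=\liminf_{\theta\to0} g(\theta)/\theta$. Letting $m\to\infty$ in (b) gives $g^*\le\frac{65}{33\pi}$. By (a), $g(\theta)\le(\theta+\theta_0)\,g(\theta_0)/\theta_0$. Letting $\theta_0\to0$ along a suitable sequence gives $g(\theta)\le g^*\theta$, so the limit exists. The lower bound follows from (c).
\end{proof}

\section{High Revenue from Random Cuts}

\begin{theorem}\label{thm:simple}
Let $\Psi(x)=2\sqrt x-x\ln(1+2/\sqrt x)$. There is a randomized polynomial time algorithm which, on any instance with $\sdp\le\eps$, and in particular whenever $OPT\ge(1-\eps)nW$, returns a tree with
\[
\E\,c(T)\le\min\{2\sqrt\eps,\ \Psi(\eps)+1/n\}.
\]
\end{theorem}

We describe the algorithm for an arbitrary subset of $V$, since we reuse it in the next section.

\medskip
\noindent\textbf{The procedure $\CUT(S)$:} Start with the single cluster $S$. In each round draw a uniform unit vector $e$ and a uniform threshold $b\in[-1,1]$, and split every cluster according to the sign of $\ip{v_i}{e}-b$. Stop when all clusters are singletons.

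\medskip
A round separates $i$ and $j$ with probability $a_n\sqrt{d_{ij}}$, where $a_n=\Omega(n^{-1/2})$ depends only on $n$. Since $d_{ij}\ge2/n$, the expected number of rounds is $O(n\log n)$.

\begin{lemma}\label{lem:cut}
Let $i,j\in S$ be distinct and let $|S|=zn$. The tree built by $\CUT(S)$ satisfies
\[
\E\,|T_{ij}|/n\le\min\big\{2\sqrt{z\,d_{ij}},\ \Psi(d_{ij})+1/n\big\}.
\]
\end{lemma}

\begin{proof}
Write $d=d_{ij}$ and $h(u)=2\sqrt d/(\sqrt d+2\sqrt u)$. This function is convex and decreasing. A third point $k\in S$ lies in $T_{ij}$ exactly when the first round that splits $\{i,j,k\}$ separates $i$ from $j$. A round that splits the triple separates exactly two of its three pairs. Hence
\[
\Pr[k\in T_{ij}]=\frac{2\sqrt d}{\sqrt d+\sqrt{d_{ik}}+\sqrt{d_{jk}}}\le\frac{h(d_{ik})+h(d_{jk})}{2},
\]
by the convexity of $1/x$.

Let $x_1\le x_2\le\cdots$ be the values $d_{ik}$ for $k\in S\setminus\{i,j\}$, and let $y_m=(m+1)/n$. By \eqref{c1}, the partial sums of $x_m-y_m$ are nonnegative. We have $h(y_m)-h(x_m)\ge|h'(x_m)|(x_m-y_m)$, and $|h'(x_m)|$ is nonincreasing in $m$. Summation by parts gives $\sum h(x_m)\le\sum h(y_m)$. The same holds for $j$, and so
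\[
\E\,|T_{ij}|\le2+\sum_{m=2}^{|S|-1}h(m/n)\le2+n\int_{1/n}^{z}h(u)\,du .
\]
Since $h(u)\le\sqrt{d/u}$, the right side is at most $2+2n\sqrt{zd}-2\sqrt{nd}\le2n\sqrt{zd}$. For the second bound, note that $\int_0^1h=\Psi(d)$ and that $n\int_0^{1/n}h\ge h(\frac1{2n})\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Run $\CUT(V)$ on an optimal solution of the program. The function $\Psi(d)=\int_0^1h$ is concave and increasing in $d$, because the integrand is. The same is true of $2\sqrt d$. Now average Lemma~\ref{lem:cut} over the pairs and apply Jensen's inequality. Lemma~\ref{lem:relax} gives the statement in terms of $OPT$.
\end{proof}

\begin{remark}
We have $1-\Psi(0.15)>0.498>0.585\cdot0.85$ and $1-\Psi(0.07)>0.621>\frac23\cdot0.93$. Since $\Psi'>1$ on $(0,0.15]$, these comparisons persist for smaller $\eps$. This gives the ranges stated in the introduction.
\end{remark}

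\section{An Optimal Rounding for High Revenue Instances}

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$ there is a randomized polynomial time algorithm which, on any instance with $\sdp\le\eps$, and in particular whenever $OPT\ge(1-\eps)nW$, returns a tree with
\[
\E\,c(T)\le\kappa\sqrt\eps+O(\eps^{0.505}).
\]
With $1.086$ in place of $\kappa$, a single polynomial time algorithm works for all $\eps$. The constant $\kappa$ is tight for the program: as $\eps\to0$, there are instances with $\sdp\le\eps$ and $\opt\ge(\kappa-o(1))\sqrt\eps$.
\end{theorem}

The rounding depends on a Gaussian tree $\cG$ in $\R^D$ and on a number $0<\zeta\le1/4$. Put $\delta=\zeta^3/5$ and $\lambda=\zeta^{17}/800$, and assume that $n\ge1/\delta$.

The matrix $\Sigma=\frac1n\sum_kv_kv_k^{\top}$ has trace $1$. Let $e_1,\dots,e_r$ be its orthonormal eigenvectors of eigenvalue at least $\lambda$, so that $r\le1/\lambda$. Let $P$ be the projection on their span, and call $y_i=v_i-Pv_i$ the \emph{residual} of $i$.

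\medskip
\noindent\textbf{The rounding:}
\begin{enumerate}
\item Lay a uniformly shifted grid of side $\delta\sqrt\lambda$ along the axes $e_1,\dots,e_r$. The points $i$ whose projections $Pv_i$ share a box form a \emph{type}. The types are the children of the root. A type is \emph{large} if it has at least $\zeta n$ points, and \emph{small} otherwise.
\item For each large type $S$, draw a $D\times n$ matrix $Z$ of independent standard Gaussians. Map $i\in S$ to $Y_i=Zu_i$, where $u_i=y_i/\|y_i\|$. Redraw $Z$ until every cluster $C$ of $\cG$ receives at most $(\mu(C)+\zeta^2)|S|$ points. Then split $S$ according to $\cG$, stopping at the cells and at the first clusters of measure at most $\zeta$.
\item Apply $\CUT$ to each small type, and to each set at which Step 2 stopped.
\end{enumerate}

We first show that the price of Step 1 is linear in $d_{ij}$.

\begin{lemma}\label{lem:types}
The points $i$ and $j$ have different types with probability $O(\zeta^{-46}d_{ij})$.
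\end{lemma}

\begin{proof}
By \eqref{c3}, for each $l\le r$,
\[
\lambda\,|\ip{v_i-v_j}{e_l}|\le|\ip{v_i-v_j}{\Sigma e_l}|=\Big|\frac1n\sum_k(K_{ik}-K_{jk})\ip{v_k}{e_l}\Big|\le d_{ij}.
\]
A union bound over the axes gives probability at most $r\,d_{ij}/(\lambda\cdot\delta\sqrt\lambda)\le d_{ij}/(\delta\lambda^{5/2})$.
\end{proof}

Next we show that the size of a type pays for normalizing its residuals. This is where the factor $\sqrt3$ in $\kappa$ comes from.

\begin{lemma}\label{lem:angle}
Let $S$ be a large type with $|S|=zn$. Then $\|y_i\|^2\ge\frac23(1-\zeta)z^2$ for all $i\in S$. For $i,j\in S$, the angle $\theta_{ij}$ between $u_i$ and $u_j$ satisfies
\[
z\,\theta_{ij}\le(1+\zeta)\sqrt{3d_{ij}}+4d_{ij}/\zeta .
\]
\end{lemma}

\begin{proof}
Let $\bar v$ be the mean of the $v_k$ over $S$, so that $1-\|\bar v\|^2=|S|^{-2}\sum_{i,k\in S}d_{ik}$. We claim that
\[
1-\|\bar v\|^2\ge\tfrac23z^2-\tfrac1n .
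\]
Suppose that $z\le3/4$. Since $|S|\ge2$, constraint \eqref{c1} gives $\sum_{k\in S}d_{ik}\ge(|S|-1)(|S|+2)/(2n)\ge|S|^2/(2n)$ for each $i\in S$. So the left side is at least $z/2\ge\frac23z^2$. If $z>3/4$, then \eqref{c2} gives $z^2\|\bar v\|^2\le\frac13+\frac{2}{3n^2}$. The claim then follows from
\[
1-\frac1{3z^2}-\frac23z^2=\frac{(2z^2-1)(1-z^2)}{3z^2}\ge0 .
\]

A box has diameter at most $\delta$, so $\|Pv_i\|\le\|\bar v\|+\delta$. Both norms are at most $1$, and hence $\|Pv_i\|^2\le\|\bar v\|^2+2\delta$. Therefore $\|y_i\|^2\ge\frac23z^2-3\delta\ge\frac23(1-\zeta)z^2$.

Let $t=\|u_i-u_j\|$. We have $\|y_i\|\|y_j\|\,t^2\le\|y_i-y_j\|^2\le2d_{ij}$, and so $z^2t^2\le3d_{ij}/(1-\zeta)$. The last assertion follows from $\theta_{ij}=2\arcsin(t/2)\le t+t^2$ and $z\ge\zeta$.
\end{proof}

\begin{lemma}\label{lem:accept}
Each draw in Step 2 is accepted with probability at least $1-\zeta$.
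\end{lemma}

\begin{proof}
Every unit vector $u$ satisfies $\frac1n\sum_k\ip{y_k}{u}^2\le\lambda$. Also $|S|\ge\zeta n$, and $\|y_k\|^2\ge\zeta^2/2$ on $S$. So the average of $|\ip{u_k}{u_l}|$ over $k,l\in S$ is at most $\sqrt{2\lambda/\zeta^3}=\zeta^7/20$.

The points $Y_k$ and $Y_l$ are standard Gaussians with correlation $\ip{u_k}{u_l}$. For any measurable $H$, the Hermite expansion bounds the covariance of $\one_H(Y_k)$ and $\one_H(Y_l)$ by $|\ip{u_k}{u_l}|/4$. Hence the fraction of $S$ that lands in $H$ has mean $\mu(H)$ and variance at most $\zeta^7/80$.

Order the cells so that every cluster is an interval, and let $N=\lceil4/\zeta^2\rceil\le5/\zeta^2$. Choose sets $\emptyset=H_0\subset\dots\subset H_N=\R^D$ with $\mu(H_l)=l/N$, each made of an initial segment of the cells and a part of the next cell. Up to a null set, every cluster $C$ lies in some $H_b\setminus H_a$ of measure at most $\mu(C)+\zeta^2/2$. So the draw is accepted if the fraction landing in each $H_l$ is within $\zeta^2/4$ of its mean. By Chebyshev's inequality this fails with probability at most $\frac{5}{\zeta^2}\cdot\frac{16}{\zeta^4}\cdot\frac{\zeta^7}{80}=\zeta$.
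\end{proof}

Together, these lemmas transfer any bound for $\cG$ to the instance.

\begin{lemma}\label{lem:transfer}
Suppose that $\E\big[\tau(X,X_\theta)\,\one_{\tau(X,X_\theta)>\zeta}\big]\le A\theta+B$ for all $\theta\in[0,\pi]$, where $0\le A\le1$. If $\E_wd_{ij}\le\eps$, then
\[
\E\,c(T)\le A\sqrt{3\eps}+2B+8\sqrt{\zeta\eps}+O(\zeta^{-46}\eps).
\]
\end{lemma}

\begin{proof}
Fix a pair $i,j$ and write $d=d_{ij}$. We bound $\E|T_{ij}|/n$. By Lemma~\ref{lem:types}, the event that the types differ contributes $O(\zeta^{-46}d)$. Now fix a grid for which $i$ and $j$ share a type $S$, with $|S|=zn$.

Suppose that $S$ is small, or that $S$ is large and $\tau(Y_i,Y_j)\le\zeta$. Then $i$ and $j$ enter Step 3 in a common set of at most $2\zeta n$ points. By Lemma~\ref{lem:cut}, these cases contribute at most $3\sqrt{\zeta d}$.

Otherwise $\tau=\tau(Y_i,Y_j)>\zeta$, and the acceptance rule gives $|T_{ij}|/n\le z(\tau+\zeta^2)\le(1+\zeta)z\tau$. Before conditioning on acceptance, $(Y_i,Y_j)$ is distributed as $(X,X_{\theta_{ij}})$. By Lemma~\ref{lem:accept}, the conditioning multiplies the mean of a nonnegative variable by at most $1/(1-\zeta)$. So by Lemma~\ref{lem:angle} this case contributes at most
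\[
\frac{1+\zeta}{1-\zeta}\,z\,(A\theta_{ij}+B)\le A\sqrt{3d}+5\sqrt{\zeta d}+7d/\zeta+2B .
\]
Add the contributions, average over the pairs, and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps\le4^{-100}$, since otherwise the error term makes the upper bounds trivial. Take $\zeta=\eps^{1/100}$. Since $n\ge2/\eps$, we have $n\ge1/\delta$. The last two terms in Lemma~\ref{lem:transfer} are then $O(\eps^{0.505})$.

For the single algorithm, take $\eps=\sdp$ and use the tree of Lemma~\ref{lem:gauss}(b), with the least $m$ for which $0.4^m\le\zeta$. This tree has polynomial size. It allows $A=\frac{65}{33\pi}$ and $B=0$, and $\sqrt3A<1.086$.

For fixed $\eps$, Lemma~\ref{lem:gauss}(d) gives a Gaussian tree with $f_\cG(\eps)<(g^*+\eps)\eps$. By approximation in measure, we may take its cells to be finite Boolean combinations of rational boxes. This tree is a finite object, independent of the input. By Lemma~\ref{lem:gauss}(a) it allows $A=g^*+\eps$ and $B=A\eps$. This proves the first assertion.

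\medskip
We turn to tightness. Put $\theta=(1-\eps)\sqrt{3\eps}$ and $\beta=\eps^2$. Take $D$ large, and then $n$ large. Partition the unit sphere of $\R^D$ into $n$ parts of equal measure whose diameters tend to $0$ as $n\to\infty$, as in \cite{FS}. Choose a point $x_i$ in part $i$. For $i\neq j$, let $w_{ij}$ be the probability that the directions of $X$ and $X_\theta$ lie in parts $i$ and $j$, in either order. Then $W\to1$ as $n\to\infty$.

Any tree $T$ on the parts defines a Gaussian tree whose cells are cones of measure $1/n$, and $f_\cG(\theta)\le c(T)+1/n$ for this tree. Hence $\opt\ge g(\theta)-1/n=(\kappa-o(1))\sqrt\eps$.

For the program take the positive semidefinite matrix
\[
K_{ii}=1,\qquad K_{ik}=(1-\beta)\big(\tfrac13+\tfrac23\ip{x_i}{x_k}\big)\quad(i\ne k).
\]
Its value is at most $\beta+\frac23(1-\cos\theta)\le\eps^2+(1-\eps)^2\eps<\eps$, up to an error that vanishes as $D$ and $n$ grow. It remains to check feasibility. Let $\alpha=\sqrt{2/D}$. For large $n$, every unit vector $u$ satisfies $\frac1n\sum_k\ip{x_k}{u}^2\le\alpha^2$. Also $d_{ik}\ge\beta$ for $i\neq k$.
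\begin{itemize}
\item Constraint \eqref{c1} is immediate if $|S|+3\le2\beta n$. Otherwise $|S|\ge\beta n$. By Cauchy--Schwarz, the average of $d_{ik}$ over $S$ is then at least $\frac23-\alpha/\sqrt\beta\ge0.6\ge\frac{|S|+3}{2n}$.
\item The left side of \eqref{c2} is at most $n^2\big(\frac1n+\frac{1-\beta}3+\alpha\big)\le n^2/3$.
\item For $i\ne j$, the left side of \eqref{c3} is at most $2\alpha+4/n\le\beta\le d_{ij}$.\qedhere
\end{itemize}
\end{proof}

\section{Hardness for the Revenue Goal Function}

\begin{theorem}\label{thm:hard}
Assume SSEH. Let $0<\theta<\pi/2$, $\rho=\cos\theta$ and $\delta>0$. It is NP-hard to distinguish between
\[
\opt\le\frac{2(1-\rho)}{3-\rho}+\delta\qquad\text{and}\qquad\opt\ge g(\theta)-\delta .
\]
Consequently, as $\eps\to0$, it is NP-hard to distinguish $\opt\le\eps$ from $\opt\ge(\sqrt{2/3}\,\kappa-o(1))\sqrt\eps$. It is also NP-hard to approximate the revenue within $0.89$.
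\end{theorem}

We use three published results. Inner products of functions are taken under the uniform probability measure.
\begin{enumerate}
\item[(F1)] \emph{Expansion} (\cite{RST}; for regular graphs, see \cite{ACE}). Assume SSEH. For all small $\eta>0$, all $q$ and all $\gamma>0$, it is NP-hard to distinguish the following cases for a regular graph on a set $U$, with random walk operator $M$. In the YES case, $U$ splits into equal parts $S_1,\dots,S_q$, and a step from a uniform point of any part leaves it with probability at most $2\eta$. In the NO case, every set $S$ of density $z$ has $\ip{\one_S}{M\one_S}\le z^{1+\eta/4}+\gamma$. (In place of $z^{1+\eta/4}$, \cite{RST} has the stability of a Gaussian half-line of measure $z$ at correlation $1-\eta/2$. That is no larger, by hypercontractivity.)
\item[(F2)] \emph{Sketches} \cite{VCC}. Every instance has a tree with $O(1/\delta)$ internal nodes and revenue at least $(1-19\delta)OPT$.
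\item[(F3)] \emph{Invariance} \cite{MOO}. Expand $F:\{0,1\}^q\to[0,1]$ in the $\beta$-biased Fourier basis, and let $\mathrm{Inf}_l(F)=\sum_{S\ni l,\,|S|\le k}\hat F(S)^2$. For all $\beta,s,\delta'\in(0,1)$ there are $k$ and $\iota>0$, independent of $q$, with the following property. If $\mathrm{Inf}_l(F)\le\iota$ for all $l$, then $Q(x)=\sum_S(1-s)^{|S|}\hat F(S)\prod_{l\in S}x_l$ satisfies $\E\,\mathrm{dist}(Q(X),[0,1])^2\le\delta'$ for a standard Gaussian $X\in\R^q$.
\end{enumerate}

It suffices to prove the theorem with $O(\delta)$ in place of $\delta$. Let $m=O(1/\delta)$ be the bound in (F2). Choose an integer $b$ such that $\beta=1/b$ satisfies $m\sqrt\beta\le\delta$, and choose a small $\eta\le\delta$. Finally take $q$ to be a large constant and $\gamma=q^{-2}$. Until the final proof of this section, $o(1)$ refers to $q\to\infty$. We may assume that $|U|\ge q$. Let $N$ be the walk that follows $M$ with probability $1-\eta$, and otherwise jumps to a uniform vertex.

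\medskip
\noindent\textbf{The reduction:} The data points are $\Omega=(U\times[b])^q$. A coordinate is \emph{active} if its second entry is $1$. Given $A\in U^q$ and $z\in\{0,1\}^q$, generate a point $\omega(A,z)$ as follows.
\begin{enumerate}
\item Obtain $B\in U^q$ by an independent step of $N$ from each $A_l$.
\item Set coordinate $l$ to $(B_l,1)$ if $z_l=1$, and to a fresh uniform element of $U\times\{2,\dots,b\}$ otherwise.
\item Permute the coordinates uniformly at random.
\end{enumerate}
Draw a uniform $A$ and a $\beta$-biased $z$. Obtain $z'$ by keeping each bit of $z$ with probability $\rho$ and redrawing it otherwise. Generate $\omega(A,z)$ and $\omega(A,z')$ with independent randomness. The weight of a pair is the probability of generating it.

Each of the two points is uniform in $\Omega$. They coincide with probability at most $\beta^q+1/|U|=o(1)$, so discarding this event changes costs by $o(1)$. Rounding the weights to rationals is equally harmless.

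\begin{lemma}\label{lem:yes}
In the YES case, $\opt\le\frac{2(1-\rho)}{3-\rho}+O(\delta)$.
\end{lemma}

\begin{proof}
Let $\Omega_l$ be the set of points with no active coordinate in $S_1\cup\dots\cup S_l$. Its density is at most $e^{-\beta l}$. For $l=1,\dots,q$, split $\Omega_{l-1}$ into $\Omega_l$ and $\Omega_{l-1}\setminus\Omega_l$. Each difference has density at most $\beta$, and so does $\Omega_q$. Pairs that are never separated by these splits therefore cost at most $\beta$.

Suppose that the pair is separated by split $l$, and look at the coordinates before they are permuted. Some coordinate is active and in $S_l$ for exactly one of the two points. For a given coordinate this has probability at most $2\frac\beta q(1-\rho+6\eta)$, because two steps of $N$ leave $S_l$ with probability at most $6\eta$.

Moreover, none of the other $q-1$ coordinates is active and in $S_1\cup\dots\cup S_{l-1}$ for either point. A coordinate is active for both points with probability at most $\beta(\rho+\beta)$. So each coordinate violates this requirement with probability at least $\beta(2-\rho-\beta)(l-1)/q$.

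The coordinates are independent, and the pair costs the density of $\Omega_{l-1}$. Hence the cost of the tree is at most
\[
\beta+o(1)+\sum_{l\ge1}2\beta(1-\rho+6\eta)\,e^{-\beta(3-\rho-\beta)(1-1/q)(l-1)}\le\frac{2(1-\rho)}{3-\rho}+O(\delta).\qedhere
\]
\end{proof}

For the NO case we first show that no set of points can single out a coordinate.

\begin{lemma}\label{lem:inf}
Fix $k$ and $\iota>0$. For $C\subseteq\Omega$ let $F_A(z)=\Pr[\omega(A,z)\in C]$. In the NO case, uniformly in $C$,
\[
\Pr_A\big[\mathrm{Inf}_l(F_A)>\iota\text{ for some }l\big]=o(1).
\]
\end{lemma}

\begin{proof}
We first note that $\ip{h}{Nh'}=o(1/q)$ for any $h,h':U\to[0,1]$ with means at most $k/(\eta q)$. Indeed, let $t=q^{-\eta/10}$, and let $S$ be the set where $h$ or $h'$ exceeds $t$. Its density is $O(q^{-1+\eta/10})$, and
\[
h(x)h'(y)\le t\,h(x)+t\,h'(y)+\one_S(x)\one_S(y).
\]
So (F1) gives $\ip{h}{Mh'}=o(1/q)$. The uniform jump adds $O(q^{-2})$.

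Let $H_B(z)$ be the probability that the last two steps of the generation, applied to $B$ and $z$, produce a point of $C$. Put $I_l(B)=\mathrm{Inf}_l(H_B)\in[0,1]$. Then $\sum_lI_l(B)\le k$. Because of the random permutation, permuting $B$ permutes the values $I_l(B)$ in the same way. Influences are convex, so $\mathrm{Inf}_l(F_A)\le(N^{\otimes q}I_l)(A)$. By Markov's inequality and symmetry, the probability in question is at most $q\,\iota^{-2}\|N^{\otimes q}I_1\|^2$.

Fix $A_2,\dots,A_q$ and let $h(x)=\E\,I_1(x,B_2,\dots,B_q)$. Condition on the set of coordinates that jump, and let $r$ be its size. When $x$ is uniform, these coordinates and the first one are exchangeable. So the conditional mean of $I_1$ is at most $k/(r+1)$. Since $r\sim\mathrm{Bin}(q-1,\eta)$, the mean of $h$ is at most $k/(\eta q)$. Therefore
\[
\E_{A_1}\big[(N^{\otimes q}I_1)(A)^2\big]=\|Nh\|^2=\ip{h}{N(Nh)}=o(1/q).\qedhere
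\]
\end{proof}

\begin{lemma}\label{lem:no}
In the NO case, $\opt\ge g(\theta)-O(\delta)$.
\end{lemma}

\begin{proof}
Let $T$ be given by (F2). Group the points by their parents in $T$, and regard each group as a single leaf under that parent. This gives a tree $T'$ with at most $m$ leaves, of densities $\nu_a$. Let $t(a,a')$ be the density of the smallest cluster of $T'$ containing the groups $a$ and $a'$. Let $F_{A,a}(z)$ be the probability that $\omega(A,z)$ lies in group $a$. Then
\[
c(T)+o(1)\ge\E_A\,c_A,\qquad\text{where}\quad c_A=\sum_{a,a'}t(a,a')\,\E_{z,z'}\big[F_{A,a}(z)F_{A,a'}(z')\big].
\]

Put $\nu_a^A=\E_zF_{A,a}(z)$, so that $\E_A\nu_a^A=\nu_a$. Before the permutation, coordinate $l$ depends on $A_l$ only when it is active. Hence any function $\phi$ of this coordinate satisfies $\mathrm{Var}(\E[\phi\mid A_l])\le\beta\,\mathrm{Var}(\phi)$. Such a bound on the second singular value passes to tensor products. So $\mathrm{Var}_A(\nu^A_a)\le\beta$, and
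\begin{equation}\label{eq:means}
\E_A\sum_a|\nu^A_a-\nu_a|\le m\sqrt\beta\le\delta .
\end{equation}

Choose $s$ and $\delta'$ small in terms of $m$, $\rho$ and $\delta$, and take $k$ and $\iota$ from (F3). By Lemma~\ref{lem:inf}, for all but an $o(1)$ fraction of the $A$, every $F_{A,a}$ has all its influences at most $\iota$. Fix such an $A$, and let $Q_a$ be the polynomials of (F3). They sum to $1$, and $\E Q_a(X)=\nu_a^A$. Also
\[
\E\,Q_a(X)Q_{a'}(X_\theta)=\sum_S\rho^{|S|}(1-s)^{2|S|}\hat F_{A,a}(S)\hat F_{A,a'}(S),
\]
which is within $2s/(1-\rho)$ of $\E\,F_{A,a}(z)F_{A,a'}(z')$.

Let $\Phi(x)$ be the probability vector proportional to the positive parts of the $Q_a(x)$. Then $\|\Phi(x)-Q(x)\|_1\le2\sum_a\max\{-Q_a(x),0\}$. So by (F3), replacing $Q$ by $\Phi$ changes the moments above by $O(m\sqrt{\delta'})$.

Now assign each point of $\R^{q+1}$ to a leaf of $T'$, drawn from $\Phi(x_1,\dots,x_q)$, using the fractional part of $Lx_{q+1}$ as the random seed. As $L\to\infty$, the seeds of two $\rho$-correlated Gaussians converge in total variation to independent uniform variables. We obtain a Gaussian tree of shape $T'$. Its cell measures approximate the $\nu_a^A$, and its pair probabilities approximate those in $c_A$. With $s$ and $\delta'$ small enough and $L$ large enough, the errors total at most $\delta$. Hence
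\[
g(\theta)\le c_A+\sum_a|\nu^A_a-\nu_a|+\delta .
\]
Average over $A$, and use \eqref{eq:means} and $c(T)\le\opt+19\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The reduction takes polynomial time, since $q$ and $b$ are constants. The first assertion follows from (F1) and Lemmas~\ref{lem:yes} and~\ref{lem:no}.

For the second, take $\delta=\eps^2$ and choose $\theta$ so that $\frac{2(1-\rho)}{3-\rho}=\eps-\eps^2$. As $\eps\to0$ we have $\theta\sim\sqrt{2\eps}$, and therefore $g(\theta)\sim g^*\sqrt{2\eps}=\sqrt{2/3}\,\kappa\sqrt\eps$.

For the third, take $\theta=\pi/6$. In the YES case $OPT/(nW)\ge\frac{1+\rho}{3-\rho}-\delta>0.8744-\delta$. In the NO case $OPT/(nW)\le\frac79+\delta$, by Lemma~\ref{lem:gauss}(c). For small $\delta$ the ratio of these is below $0.89$.
\end{proof}

\end{document}
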